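\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step (#1).} \emph{#2}\par\smallskip}

\begin{document}

\title[Reaction diffusion equations driven by jump processes]{Reaction diffusion equations driven by jump processes: optimal growth of the drift and of the noise}
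\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct martingale solutions of parabolic equations with a continuous dissipative drift and a continuous coefficient in front of a compensated Poisson random measure. This extends a theorem of Brze\'zniak, Hausenblas and Razafimandimby to noise in the critical trace space, to unbounded and even superlinear noise coefficients, and to drifts with values in a larger space than the solution. Counterexamples show that the regularity of the noise and both of our growth exponents are optimal, endpoints included. For the heat equation with absorption and L\'evy white noise we obtain a necessary and sufficient condition for existence in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We ask how fast the coefficients of a reaction diffusion equation with jump noise may grow before martingale solutions cease to exist. To fix ideas, let $\cO\subset\R^d$ be bounded and open, let $\dot L$ be a nontrivial pure jump space time L\'evy white noise, and consider the Dirichlet problem
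\begin{equation}\label{model}
\partial_tu=\Delta u-|u|^{q-1}u+g(u)\dot L\quad\text{in }(0,T)\times\cO .
\end{equation}
Let $g$ be bounded, continuous and without zeros. We will see that \eqref{model} has a solution if and only if $q<1+2/d$ and the small jumps satisfy the condition needed for the linear equation. The results of \cite[Section 7]{BHR} cover $d=1$ and $q<2$.

The general problem is
\begin{equation}\label{eq}
du+Au\,dt=F(t,u)\,dt+\int_ZG(t,u;z)\,\tilde\eta(dz,dt),\qquad u(0)=u_0 .
\end{equation}
The main theorem of Brze\'zniak, Hausenblas and Razafimandimby \cite{BHR} solves \eqref{eq} when $F:X\to X$ is dissipative of degree $q$, the map $G$ is \emph{bounded} in $L^p(Z,\nu;D(A^{-\delta}))$, and $q<1/\delta$. It also requires the UMD property, bounded imaginary powers, a sequence of bounded approximations of $F$, and an auxiliary space subject to a further restriction on $q$. Our Theorem \ref{main} needs none of these four hypotheses, and it goes further in three directions.

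Firstly, the noise may take values in the trace space of $A$, which corresponds to the endpoint $q\delta=1$. Beyond that space existence fails. Secondly, $G$ may be unbounded. We find the optimal growth exponent both with and without coercivity of the drift, and with coercivity it exceeds one. Thirdly, $F$ may map $X$ into a larger space $Y$, in which the dissipativity is measured. The choice $Y=L^1$ gives the range $q<1+2/d$, which is the exponent found by Brezis and Friedman \cite{BF} for deterministic equations with Dirac data.

As in \cite{BG,BHR}, we subtract the stochastic convolution and estimate the remainder pathwise. The new ingredient is a Lyapunov function, the infimal convolution \eqref{Lyap} of a power of the norm of $Y$ with a power of the trace norm. It inherits dissipativity from the first norm and smoothness from the second. The smoothing effect of infimal convolutions is classical \cite{LL}. We view the stochastic convolution as a martingale in a space of paths, which is a form of the dilation argument of \cite{HS}. Finally, we pass to the limit by stable convergence, following Jacod and M\'emin \cite{JM}. Thus we do not need the version of the Skorokhod theorem used in \cite{BHR}, to which there is a counterexample \cite{OS}. For another way to identify the limit see \cite{HPK}.

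Dissipative equations with jumps and with monotone or locally monotone coefficients are studied in \cite{MR,BLZ,BP}. Salins \cite{Sal} showed that strong dissipation compensates superlinear Gaussian noise, and Corollary \ref{cor} contains a jump counterpart of his exponent. For L\'evy white noise and non-Lipschitz coefficients, Mytnik \cite{Myt} treats powers and one-sided stable noise, while \cite{WYZ,Jim} treat $d=1$ and coefficients of at most linear growth. The existence condition for the linear additive equation can be found in Chong and Kevei \cite{CK}. Our comparisons with \cite{BHR} refer to its arXiv version; we have not seen the erratum mentioned in \cite{Jim}. No result of \cite{BHR} is used in our proofs.

Sections \ref{s:hyp} and \ref{s:main} contain the hypotheses and the main results, and Sections \ref{s:app1} and \ref{s:app2} the applications. The proofs occupy Sections \ref{s:pre}--\ref{s:wn}. Stable limits are discussed in the Appendix.

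\begin{notation}
We write $\partial|x|$ for the set of $x^*$ in the dual unit ball with $\langle x,x^*\rangle=|x|$. For $\delta>0$, $D(A^{-\delta})$ is the completion of the underlying space in the norm $|A^{-\delta}\cdot|$. A Carath\'eodory map is strongly measurable in its first variable and continuous in its last. The measure space $(Z,\nu)$ is $\sigma$-finite. A Poisson random measure $\eta$ has intensity $\nu(dz)dt$, is adapted, and its restriction to $Z\times(t,T]$ is independent of $\cF_t$; $\tilde\eta$ is its compensation. Under stochastic integrals, adapted processes are replaced by predictable representatives, for instance limits of averages over $(t-1/j,t)$.
\end{notation}

\section{Analytic Assumptions and Hypotheses}\label{s:hyp}

We fix $T>0$, $p\in(1,2]$, $m>p$ and $q\in(1,m]$. Here $q$ is the degree of the drift and $m$ is an exponent of integrability in time. Put
\[
\gamma_0=1-\frac{q-1}m,\qquad \gamma_1=1+(q-1)\Big(\frac1p-\frac1m\Big).
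\]
Then $0<\gamma_0<1<\gamma_1$ and
\begin{equation}\label{exps}
p\gamma_1=q-1+p\gamma_0=m-(m-p)\gamma_0<m .
\end{equation}

\begin{assumption}\label{aE}
$E$ is a separable Banach space of martingale type $p$. The operator $-A$ generates an exponentially stable $C_0$-semigroup $S$ on $E$, and $S(t)$ is compact for $t>0$.
\end{assumption}

The \emph{trace space} $B$ is the completion of $E$ in the norm
\[
|b|_B=\Big(\int_0^\infty|S(t)b|_E^m\,dt\Big)^{1/m}.
\]
It is isometric to a closed subspace of $L^m(\R_+;E)$, on which $S$ acts as the left shift. Since $|S(t)b|_E\le C|S(s)b|_E$ for $s\le t$, we have
\begin{equation}\label{smooth}
|S(t)b|_E\le Ct^{-1/m}|b|_B ,
\end{equation}
so $S(t):B\to E$ is compact for $t>0$. If $S$ is analytic, then $D(A^{-\delta})\subset B$ for $\delta<1/m$. If $A$ is self-adjoint in a Hilbert space and $m\ge2$, this also holds for $\delta=1/m$, by the spectral theorem and Minkowski's inequality.

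\begin{assumption}\label{aX}
$X$ and $Y$ are separable Banach spaces with $E\subset X\subset Y\subset B$ continuously. The semigroup $S$ restricts to $C_0$-semigroups on $X$ and $Y$, $\|S(t)\|_{\mathcal L(Y)}\le e^{\omega t}$ for some $\omega\ge0$, and
\[
\alpha(h):=\sup_{|y|_Y\le1}\|S(\cdot)y\|_{L^m(0,h;X)}\to0\quad\text{as }h\to0 .
\]
\end{assumption}

The last condition is automatic if $X=Y$. We put $V(x)=(1+|x|_Y)^{m-q+1}=(1+|x|_Y)^{m\gamma_0}$.

\begin{assumption}\label{aF}
The map $F:[0,T]\times X\to Y$ is Carath\'eodory, and there are $K>0$ and $k\ge0$ with the following properties. First, $|F(t,u)|_Y\le K(1+|u|_X^m)$. Second, for all $t$, all $y\in X$ and all $x\in X$ in the domain of $A$ on $Y$, there is $x^*\in\partial|x|_Y$ such that
\begin{equation}\label{diss}
(1+|x|_Y)^{m-q}\langle-Ax+F(t,x+y),x^*\rangle\le K\big(V(x)+|y|_X^m\big)-k|x|_X^m .
\end{equation}
\end{assumption}

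\begin{remark}\label{rF}
For $m=q$, condition \eqref{diss} is, up to the value of $K$,
\begin{equation}\label{diss0}
\langle-Ax+F(t,x+y),x^*\rangle\le K\big(1+|x|_Y+|y|_X^q\big)-k|x|_X^q .
\end{equation}
The inequality assumed in \cite{BHR} implies \eqref{diss0} with $X=Y$ and $k=0$. If $X=Y$ and \eqref{diss0} holds with $k>0$, then Young's inequality gives \eqref{diss} for every $m\ge q$, with new constants $K$ and $k>0$.
\end{remark}

Let $H=L^p(Z,\nu;B)$, with norm $\|\cdot\|$.

\begin{assumption}\label{aG}
The map $G:[0,T]\times X\to H$ is Carath\'eodory, and one of the following holds:
\begin{enumerate}
\item[(G0)] $\|G(t,u)\|\le K(1+|u|_Y^{\gamma_0})$;
\item[(G1)] $k>0$ and $\|G(t,u)\|\le K(1+|u|_X^{\gamma})$ for some $\gamma\in[0,\gamma_1)$.
\end{enumerate}
\end{assumption}

By Vitali's theorem, the maps $u\mapsto F(\cdot,u)$ and $u\mapsto G(\cdot,u)$ are continuous in the spaces
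\begin{equation}\label{nem}
F:L^m(0,T;X)\to L^1(0,T;Y),\qquad G:L^{p\gamma_1}(0,T;X)\to L^p(0,T;H).
\end{equation}
Their ranges are separable, so we need no separability assumption on $Z$.

\section{Martingale Solutions: the Main Results}\label{s:main}

We write $(S*f)(t)=\int_0^tS(t-s)f(s)\,ds$ and $\mathfrak G(\xi)(t)=\int_0^t\int_ZS(t-s)\xi(s,z)\,\tilde\eta(dz,ds)$.

\begin{definition}
A \emph{martingale solution} of \eqref{eq} consists of a filtered probability space satisfying the usual conditions, a Poisson random measure $\eta$ over it, and an adapted process $u$ such that, almost surely, $u$ is c\`adl\`ag in $B$, belongs to $L^m(0,T;X)$, and
\begin{equation}\label{mild}
u=S(\cdot)u_0+S*F(\cdot,u)+\mathfrak G(G(\cdot,u))\quad\text{on }[0,T].
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Under Assumptions \ref{aE}, \ref{aX}, \ref{aF} and \ref{aG}, problem \eqref{eq} has a martingale solution for every $u_0\in B$. The drift part $w=S*F(\cdot,u)$ is continuous in $Y$, and with $v=u-w$,
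\begin{equation}\label{mom}
\E\Big[\sup_{t\le T}|v(t)|_B^p+\|v\|_{L^m(0,T;E)}^p+\sup_{t\le T}|w(t)|_Y^{p\gamma_0}\Big]<\infty .
\end{equation}
\end{theorem}

In the parameters of \cite{BHR} this gives the following.

\begin{corollary}\label{cor}
Let Assumption \ref{aE} hold with $S$ analytic. Let $0<\delta<1/p$ and $\rho=1/p-\delta$. Suppose that $E\subset X=Y\subset D(A^{-\delta})$ and that $S$ is a $C_0$-semigroup of contraction type on $X$. Let $F$ be a Carath\'eodory map satisfying \eqref{diss0} for all $x^*\in\partial|x|$, where $q\delta<1$. Let $A^{-\delta}G$ be a Carath\'eodory map into $L^p(Z,\nu;E)$ with norm at most $K(1+|u|_X^\gamma)$. If
\[
\gamma<1/\max(p,q),\qquad\text{or}\qquad k>0\ \text{ and }\ \gamma<1+(q-1)\rho,
\]
then, for a suitable $m$, \eqref{eq} has a martingale solution for every $u_0\in D(A^{-\delta})$.
\end{corollary}

\begin{proof}
The space $X$ is separable because $E$ is dense in it. Taking $x=0$ in \eqref{diss0} gives $|F(t,y)|_X\le K(1+|y|_X^q)$. In the first case choose $m$ slightly larger than $\max(p,q)$, and replace $q$ by $m$ and $k$ by $0$; then $\gamma_0=1/m$. In the second case choose $m$ slightly smaller than $1/\delta$ and use Remark \ref{rF}.
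\end{proof}

\begin{remark}
The setting of \cite{BHR} is contained in the case $\gamma=0$. Indeed, a bounded map satisfying the dissipativity inequality assumed there forces $\langle-Ax,x^*\rangle\le0$ by homogeneity, so $S$ is contractive on $X$. For bounded $G$, \eqref{smooth} shows that $u(t)\in X$ a.s.\ for each $t>0$, and Lemmas \ref{conv} and \ref{path} give the moment bound of \cite{BHR}. Since $w$ is continuous in $X$, the solution is c\`adl\`ag in $D(A^{-\delta})$ whenever the stochastic convolution is. That is a linear property, which \cite{BHR} takes from \cite{ZBH}.

The value $\rho=0$ is formally allowed in \cite{BHR}, although the proof there uses $\rho>0$. It has to be excluded: Section \ref{s:ex} provides $b\in D(A^{-1/p})$ with $\int_0^1|S(t)b|_E^pdt=\infty$, and then $G\equiv b$ violates the integrability required of a solution in \cite{BHR}.
\end{remark}

None of the three conditions on $G$ can be relaxed.

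\begin{theorem}\label{sharp}
\begin{enumerate}[(a)]
\item Let $m=q$. Let $(E_0,A_0)$ satisfy Assumption \ref{aE} with an analytic contraction semigroup, and let $b\in D(A_0^{-1})$ satisfy $\int_0^1|e^{-tA_0}b|^qdt=\infty$. Put $E=X=Y=E_0\oplus_\infty\R$ and $A=A_0\oplus1$, and let $\nu$ be the counting measure on $Z=\{\pm1\}$. There is $F$ satisfying Assumption \ref{aF} for which \eqref{eq}, with $u_0=0$ and $G(z)=(zb,0)$, has no $E$-valued mild solution. If $E_0=\ell^{q+1}$, one can choose $A_0$ and $b$ so that $b\in D(A_0^{-1/q})$.
\item For all admissible $p,q,m,T$ there is a problem with $X=Y$ and without a martingale solution which satisfies all hypotheses of Theorem \ref{main}, except that \textup{(G0)} holds only with each exponent $\gamma>\gamma_0$ in place of $\gamma_0$.
\item The same is true with $k>0$, the exception being that \textup{(G1)} holds with $\gamma=\gamma_1$.
\end{enumerate}
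\end{theorem}

By (a), the theorem of \cite{BHR} cannot be extended to any $q\ge1/\delta$ without an additional hypothesis such as $G(t,u)\in H$. Optimality refers to the classes defined in Section \ref{s:hyp}; a particular equation may admit faster growth. We make no claim about uniqueness.

\section{Application I: Unbounded Noise Coefficients}\label{s:app1}

Let $\cO\subset\R^d$ be bounded and open, let $\Delta$ be the Dirichlet Laplacian, and let $\nu$ be a L\'evy measure on $\R$ with $\int|z|^p\nu(dz)<\infty$. Let $f,g$ be Carath\'eodory functions of $((t,x),u)$ with
\begin{equation}\label{fpoly}
|f|\le K(1+|u|^q),\qquad \sgn(u)f\le K(1+|u|)-k|u|^q,\qquad|g|\le K(1+|u|^\gamma).
\end{equation}
We consider $A=(-\Delta)^\beta$, $0<\beta\le1$, and white noise. Thus $Z=\cO\times\R$ carries the measure $dy\,\nu(dz)$, and $G(t,u;y,z)=g(t,y,u(y))z\delta_y$.

\begin{theorem}\label{poly}
Let $p,q<1+2\beta/d$. Suppose that $g$ is bounded, or that $k>0$, $q>p$ and $\gamma<1+(q-1)(\frac1p-\frac1q)$. Then for every finite signed measure $u_0$ on $\cO$ the equation $\partial_tu+(-\Delta)^\beta u=f(u)+g(u)\dot L$ has a martingale solution with $u\in L^q((0,T)\times\cO)$ a.s.
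\end{theorem}

\begin{proof}
For bounded $g$ we may put $k=0$ and increase $q$, so in both cases $q>p$. Take $m=q$, $E=X=L^q(\cO)$ and $Y=L^1(\cO)$. By subordination, $S$ is sub-Markovian with a symmetric kernel bounded by $Ct^{-d/(2\beta)}$. Hence $|S(t)\mu|_{L^q}^q\le Ct^{-(q-1)d/(2\beta)}\|\mu\|^q$ for a measure $\mu$, and this is integrable at $t=0$. So finite measures embed boundedly into $B$, and Assumption \ref{aX} holds. Distinguishing the cases $|x|>2|y|$ and $|x|\le2|y|$ gives
\[
\sgn(x)f(x+y)\le C(1+|x|+|y|^q)-2^{-q}k|x|^q ,
\]
which is \eqref{diss0} with $x^*=\sgn x$. Finally, $\|G(t,u)-G(t,u')\|\le C|g(u)-g(u')|_{L^p}$ and $\|G(t,u)\|\le C|g(u)|_{L^p}$. Since $\gamma p\le q$, Assumption \ref{aG} follows.
\end{proof}

The corresponding result of \cite{BHR}, which is set in $C_0(\cO)$, requires bounded $g$ and $q<p<2\beta/d$.

\begin{remark}
Let $\cO$ be smooth and let $L$ be a real L\'evy martingale with L\'evy measure $\nu$. Let $f,g$ depend only on $u$, with $f(0)=0$ and $k>0$ in \eqref{fpoly}. Then $du=(\Delta u+f(u))dt+g(u)dL$ has a martingale solution for all $u_0\in C_0(\cO)$ and all $q>1$ if $\gamma<1+(q-1)/p$. To see this, apply Corollary \ref{cor} with $X=C_0(\cO)$, a small $\delta$, and $E$ the domain of $(-\Delta)^\delta$ in $L^r(\cO)$, where $r>\max(2,d/(2\delta))$.
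\end{remark}

\section{Application II: an Exact Criterion for Space Time L\'evy Noise}\label{s:app2}

Now let $\nu$ be an arbitrary L\'evy measure on $\R\setminus\{0\}$, and put
\[
L(ds,dy)=\int_{|z|\le1}z\,\tilde\eta(dy,dz,ds)+\int_{|z|>1}z\,\eta(dy,dz,ds).
\]
Let $Q=(0,T)\times\cO$ and $\kappa=1+2/d$. Let $\Gamma_t(x,y)$ be the Dirichlet heat kernel, with $\Gamma_t=0$ for $t\le0$. We study
\begin{equation}\label{she}
u(t,x)=\int_\cO\Gamma_t(x,y)u_0(dy)+\int_Q\Gamma_{t-s}(x,y)\big[f(u(s,y))\,ds\,dy+g(u(s,y))L(ds,dy)\big].
\end{equation}
A \emph{solution} is a predictable field, on some filtered space carrying $\eta$, such that $u,f(u)\in L^1(Q)$ a.s.\ and \eqref{she} holds a.s.\ for a.e.\ $(t,x)$. The existence of the stochastic integral includes the finiteness of its quadratic variation, that is,
\begin{equation}\label{qv}
\int_Q\int\min\big(\Gamma_{t-s}(x,y)^2g(u(s,y))^2z^2,1\big)\,\nu(dz)\,ds\,dy<\infty\quad\text{a.s.}
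\end{equation}
Put $\ell_1(z)=z^2$, $\ell_2(z)=z^2\log(e/|z|)$ and $\ell_d(z)=|z|^\kappa$ for $d\ge3$. Put $\phi(r)=\max_{|u|\le r}|f(u)|$. Our two conditions are
\[
\text{(L)}\quad\int_{|z|\le1}\ell_d(z)\,\nu(dz)<\infty,\qquad\qquad\text{(D)}\quad\int_1^\infty\phi(r)\,r^{-1-\kappa}\,dr<\infty .
\]
Condition (L) is the one for the linear equation \cite{CK}. Tests of the form (D) are familiar from the deterministic $L^1$ theory, see e.g.\ \cite{LRSV}.

\begin{theorem}\label{exact}
Let $f$ and $g$ be continuous, with $g$ bounded and $uf(u)\le K(1+u^2)$. Let $u_0$ be a finite signed measure on $\cO$.
\begin{enumerate}[(i)]
\item If \textup{(L)} and \textup{(D)} hold, then \eqref{she} has a solution.
\item Suppose that $\nu\ne0$ and that $|f(u)|\ge c\,\phi(|u|)$ for some $c>0$ and all large $|u|$. If \textup{(L)} or \textup{(D)} fails, then every solution satisfies $g(u)=0$ a.e.\ in $Q$, a.s. In particular, there is no solution if $g$ has no zeros.
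\end{enumerate}
\end{theorem}

\section{Some Preliminary Results}\label{s:pre}

\subsection{The stochastic convolution}
For predictable $\xi$ with values in a space of martingale type $p$ we have \cite{BH}
\begin{equation}\label{max}
\E\sup_{t\le T}\Big|\int_0^t\!\!\int_Z\xi\,d\tilde\eta\Big|^p\le C\,\E\int_0^T\!\!\int_Z|\xi|^p\,d\nu\,ds .
\end{equation}
By stopping, for all $a,b>0$,
\begin{equation}\label{leng}
\PP\Big(\sup_{t\le T}\Big|\int_0^t\!\!\int_Z\xi\,d\tilde\eta\Big|>a\Big)\le C\frac{b^p}{a^p}+\PP\Big(\int_0^T\!\!\int_Z|\xi|^p\,d\nu\,ds\ge b^p\Big).
\end{equation}

By Pisier's theorem \cite{Pis}, $E$ has an equivalent $p$-uniformly smooth norm, that is, one with $|x+y|^p+|x-y|^p\le2|x|^p+C|y|^p$. We use such a norm from now on. The norms of $X$ and $Y$ are left unchanged, so the assumptions persist. Since $m\ge p$, the space $L^m(\R;E)$ is also $p$-uniformly smooth; see \cite{Fig} and \cite[Section 6]{MN}. Let $j$ be the derivative of the convex function $|\cdot|^p$ on this space. Then $|x-y|^p\ge|x|^p-\langle y,j(x)\rangle$, whence $|x+y|^p\le|x|^p+\langle y,j(x)\rangle+C|y|^p$. Therefore
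\begin{equation}\label{ito}
\E|x+y|^p\le\E|x|^p+C\,\E|y|^p
\end{equation}
for $p$-integrable random variables in $L^m(\R;E)$ with $\E[y\,|\,x]=0$.

Define isometries $J_s:B\to L^m(\R_+;E)$ by $J_sb=1_{(s,\infty)}S(\cdot-s)b$.

\begin{lemma}\label{conv}
Let $b$ be $\cF_{t_0}$-measurable in $B$, and let $\xi$ be predictable with paths in $L^p(0,T;H)$. For $t\in[t_0,T]$ put
\[
v(t)=S(t-t_0)b+\int_{t_0}^t\!\int_ZS(t-s)\xi\,d\tilde\eta,\qquad M(t)=J_{t_0}b+\int_{t_0}^t\!\int_ZJ_s\xi\,d\tilde\eta .
\]
Then $v$ has a version which is c\`adl\`ag in $B$, and $M(t)=1_{(t_0,t)}v+J_tv(t)$. In particular,
\begin{equation}\label{split}
|M(t)|^m=\int_{t_0}^t|v(s)|_E^m\,ds+|v(t)|_B^m .
\end{equation}
\end{lemma}

\begin{proof}
For step integrands supported by a set of finite $\nu$-measure, the integrals are pathwise and both assertions are clear. For differences of such integrands, \eqref{split} bounds $\sup_t|v(t)|_B$ and $\|v\|_{L^m(t_0,T;E)}$ by $\sup_t|M(t)|$. The general case follows by approximation and \eqref{leng}.
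\end{proof}

For $h>0$ let $P_hv(t)=h^{-1}\int_{(t-h)_+}^tS(t-s)v(s)\,ds$. This operator is compact on $L^l(0,T;E)$ for $1\le l<\infty$. Indeed, its kernel is a limit in $L^1(0,T;\mathcal L(E))$ of finite sums of smooth functions times compact operators. Moreover,
\begin{equation}\label{Ph}
(I-P_h)J_sb=\big(1-(\cdot-s)/h\big)_+J_sb .
\end{equation}

\begin{lemma}\label{tight}
Let $\xi_n$ be predictable and bounded in probability in $L^p(0,T;H)$. Then $\mathfrak G(\xi_n)$ is bounded in probability in $L^m(0,T;E)$ and tight in $L^p(0,T;E)$. If $(\xi_n)$ is tight in $L^p(0,T;H)$, then $\mathfrak G(\xi_n)$ is tight in $L^m(0,T;E)$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{leng} and \eqref{split}. Thus $P_h\mathfrak G(\xi_n)$ is tight in $L^l(0,T;E)$ for $l\in\{p,m\}$. It suffices to show that $(I-P_h)\mathfrak G(\xi_n)\to0$ in probability as $h\to0$, uniformly in $n$. By \eqref{Ph} and \eqref{leng}, this holds if the seminorms
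\[
N_{l,h}(\xi)=\Big(\int_0^T\!\!\int_Z\|S(\cdot)\xi(s,z)\|_{L^l(0,h;E)}^p\,\nu(dz)\,ds\Big)^{1/p}
\]
of $\xi_n$ tend to zero in the same sense. H\"older's inequality gives $N_{p,h}(\xi)\le h^{1/p-1/m}\|\xi\|_{L^p(0,T;H)}$. The seminorms $N_{m,h}$ are bounded by the norm and tend to zero pointwise, hence uniformly on compact sets.
\end{proof}

\subsection{The deterministic convolution}

\begin{lemma}\label{comp}
The map $f\mapsto S*f$ is compact from $L^1(0,T;Y)$ to $L^m(0,T;X)$.
\end{lemma}

\begin{proof}
In $L^m(0,T;X)$ the function $J_sy$ differs from $J_{s+h}S(h)y$ by at most $\alpha(h)|y|_Y$. The operator $S(h):Y\to E$ is compact, and $(s,b)\mapsto J_sb$ is continuous. So $\{J_sy:s\le T,\ |y|_Y\le1\}$ is totally bounded. If $\|f\|_{L^1}\le1$, then $S*f=\int_0^TJ_sf(s)\,ds$ lies in its closed convex hull, which is compact.
\end{proof}

\begin{lemma}\label{path}
Let $v\in L^m(t_0,T;X)$, $e\in L^1(0,T;Y)$, and let $\chi$ be measurable with values in $[0,1]$. Let $w\in C([t_0,T];Y)\cap L^m(t_0,T;X)$ be a mild solution of $w'+Aw=\chi F(t,w+v)+e$. Put $\varrho(t)=\exp\big(-m(K+\omega)t-m\int_0^t|e|_Yds\big)$. Then
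\begin{equation}\label{apr}
\varrho(t)\Big[V(w(t))+k\int_{t_0}^t\chi|w|_X^m\,ds\Big]\le\varrho(t_0)\Big[V(w(t_0))+mK\int_{t_0}^t|v|_X^m\,ds\Big].
\end{equation}
If $t_0=0$, $w(0)=0$ and $\|v\|_{L^m(0,T;X)}+\|e\|_{L^1(0,T;Y)}\le R$, then $\|w\|_{L^m(0,T;X)}\le C(R)$.
\end{lemma}

\begin{proof}
As $\lambda\to\infty$, the functions $w_\lambda=\lambda(\lambda+A)^{-1}w$ converge to $w$ in $C([t_0,T];Y)\cap L^m(t_0,T;X)$. They are strong solutions of
\[
w_\lambda'+Aw_\lambda=\chi F(t,w_\lambda+v)+e_\lambda,
\]
where $e_\lambda\to e$ in $L^1(t_0,T;Y)$ by \eqref{nem}. For a.e.\ $t$ we have $\frac d{dt}|w_\lambda|_Y=\langle w_\lambda',x^*\rangle$ for every $x^*\in\partial|w_\lambda|_Y$. Also $\langle-Aw_\lambda,x^*\rangle\le\omega|w_\lambda|_Y$. Write $-A+\chi F=\chi(-A+F)-(1-\chi)A$ and use \eqref{diss}. Since $1\le m-q+1\le m$, we obtain
\[
\frac d{dt}V(w_\lambda)+k\chi|w_\lambda|_X^m\le m\big(K+\omega+|e_\lambda|_Y\big)V(w_\lambda)+mK|v|_X^m .
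\]
Integrating and letting $\lambda\to\infty$ gives \eqref{apr}.

In the situation of the last assertion, \eqref{apr} bounds $\sup_t|w(t)|_Y$ in terms of $R$. Fix $s$, and let $N(t)=\|w\|_{L^m(s,t;X)}$ for $s\le t\le(s+h)\wedge T$. The mild formula started at $s$, Minkowski's inequality and the growth of $F$ give
\[
N(t)\le\alpha(h)R_1\big(1+N(t)^m\big),
\]
where $R_1$ depends only on $R$. Choose $h$ with $2\alpha(h)R_1<1$. The continuous function $N$ starts from $0$ and cannot take the value $1$. Hence $\|w\|_{L^m(0,T;X)}^m\le1+T/h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Fix a filtered probability space with a Poisson random measure $\eta$. Let $\chi_n(u)=\min\{1,(n+1-|u|_X)_+\}$.

\step{I}{There are stopping times $\tau_n$ with $\PP(\tau_n\le T)\le1/n$, and adapted processes $u_n=S(\cdot)u_0+S*f_n+\mathfrak G(\xi_n)$ with $f_n,\xi_n$ bounded for each $n$, such that
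\begin{gather*}
f_n=\chi F(\cdot,u_n)+e_n,\qquad\xi_n=\chi G(\cdot,u_n)+e_n',\qquad\chi=1_{[0,\tau_n]}\chi_n(u_n),\\
\int_0^T\big(|e_n|_Y+\|e_n'\|^p\big)\,dt\le1/n\quad\text{a.s.}
\end{gather*}}

\begin{proof}
Fix $n$. The maps $F_n=\chi_nF$ and $G_n=\chi_nG$ are bounded. For $h=1/j$ define $u^h$, successively on intervals of length $h$, by
\[
u^h=S(\cdot)u_0+S*f^h+\mathfrak G(\xi^h),\qquad f^h(t)=F_n(t,u^h(t-h)),\quad\xi^h(t)=G_n(t,u^h(t-h)),
\]
where $u^h(t)=0$ for $t<0$. By Lemmas \ref{tight} and \ref{comp}, the family $(u^h)$ is tight in $L^p(0,T;X)$. Translations converge uniformly on compact sets, so $u^h(\cdot-h)-u^h\to0$ in this space in probability. The maps $F_n$ and $G_n$ are continuous on it. Hence $e^h=f^h-F_n(\cdot,u^h)$ and $e'^h=\xi^h-G_n(\cdot,u^h)$ tend to zero in probability, in $L^1(0,T;Y)$ and $L^p(0,T;H)$ respectively.

Let $\tau_n$ be the first time at which $\int_0^t(|e^h|_Y+\|e'^h\|^p)ds=1/n$. Choose $h$ so small that $\PP(\tau_n\le T)\le1/n$. Put $f_n=1_{[0,\tau_n]}f^h$ and $\xi_n=1_{[0,\tau_n]}\xi^h$. Then $u_n=u^h$ on $[0,\tau_n]$, and the assertion follows.
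\end{proof}

We write $w_n=S*f_n$ and $v_n=u_n-w_n$.

\step{II}{We have $\sup_n\E\int_0^T\|\xi_n\|^p\,dt<\infty$.}

\begin{proof}
We drop the index $n$; all constants are independent of it. The function $I(t)=1+\E\int_0^t\|\xi\|^pds$ is finite. The adapted process $\varrho$ of Lemma \ref{path} lies between two positive constants.

\emph{Case} (G0). By \eqref{max} and \eqref{split}, $\E\|v\|_{L^m(0,t;E)}^p\le CI(t)$. Hence $\E\int_0^t|v|_Y^{p\gamma_0}ds\le CI(t)^{\gamma_0}$. By \eqref{apr},
\[
\E|w(t)|_Y^{p\gamma_0}\le\E V(w(t))^{p/m}\le CI(t).
\]
So (G0) gives $I(t)\le C+C\int_0^tI(s)ds+CI(t)^{\gamma_0}$. Since $\gamma_0<1$, the last term can be absorbed, and Gronwall's lemma applies.

\emph{Case} (G1). Choose $\lambda$ with $(mK+k)|x|_X^m\le\lambda|x|_E^m$ for $x\in E$, and define
\begin{equation}\label{Lyap}
\Lambda(b)=\inf_{\zeta\in Y}\big\{V(\zeta)+\lambda|b-\zeta|_B^m\big\},\qquad b\in B .
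\end{equation}
Then $\Lambda^{1/m}$ is Lipschitz on $B$, $1\le\Lambda(b)\le1+\lambda|b|_B^m$, and $\Lambda\le V$ on $Y$.

Fix $t_0<t_1$ and $\eps>0$. Since $Y$ is separable, there is an $\cF_{t_0}$-measurable $\zeta$ which attains the infimum for $b=u(t_0)$ up to $\eps$. Let $\tilde v$ and $M$ be the processes of Lemma \ref{conv} started from $u(t_0)-\zeta$. Then Lemma \ref{path} applies to $\tilde w=u-\tilde v$, and $\tilde w(t_0)=\zeta$. With $D=2^{1-m}k\int_{t_0}^{t_1}\chi|u|_X^mds$ we have
\[
\Lambda(u(t_1))+D\le V(\tilde w(t_1))+k\int_{t_0}^{t_1}\chi|\tilde w|_X^m\,ds+\lambda|\tilde v(t_1)|_B^m+k\int_{t_0}^{t_1}|\tilde v|_X^m\,ds .
\]
So \eqref{apr}, \eqref{split} and the choice of $\lambda$ yield
\[
\varrho(t_1)\big[\Lambda(u(t_1))+D\big]\le\varrho(t_0)\big[V(\zeta)+\lambda|M(t_1)|^m\big]=|x+y|_{L^m(\R;E)}^m .
\]
Here, for a unit vector $a\in E$,
\[
x=\varrho(t_0)^{1/m}\big(V(\zeta)^{1/m}1_{(-1,0)}a+\lambda^{1/m}M(t_0)\big),\qquad y=(\lambda\varrho(t_0))^{1/m}\big(M(t_1)-M(t_0)\big).
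\]
The variable $x$ is $\cF_{t_0}$-measurable and $|x|^m\le\varrho(t_0)(\Lambda(u(t_0))+\eps)$. Also $\E[y\,|\,\cF_{t_0}]=0$. Put $\theta=p/m<1$. Applying \eqref{ito} and \eqref{max} and letting $\eps\to0$, we obtain
\[
\E\Big[\varrho(t_1)^\theta\big(\Lambda(u(t_1))+D\big)^\theta\Big]\le\E\Big[\varrho(t_0)^\theta\Lambda(u(t_0))^\theta\Big]+C\,\E\int_{t_0}^{t_1}\|\xi\|^p\,ds .
\]
By concavity, $(\Lambda+D)^\theta\ge\Lambda^\theta+\theta(\Lambda+D)^{\theta-1}D$. Summing over the intervals $[t_{i-1},t_i]$ of a partition of $[0,T]$ gives
\[
\E\sum_i\big(\Lambda(u(t_i))+D_i\big)^{\theta-1}D_i\le CI(T).
\]
Let the mesh tend to zero. Then $\max_iD_i\to0$, and $\Lambda(u(\cdot))$ is c\`adl\`ag. By Fatou's lemma,
\[
\E\int_0^T\chi\,\Lambda(u)^{\theta-1}|u|_X^m\,dt\le CI(T).
\]
Now $\Lambda(u)\le C(1+|u|_X)^{m\gamma_0}$, and $m+(\theta-1)m\gamma_0=p\gamma_1$ by \eqref{exps}. Together with (G1) this gives
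\[
\E\int_0^T\chi|u|_X^{p\gamma_1}\,dt\le CI(T)\le C+C\,\E\int_0^T\chi|u|_X^{p\gamma}\,dt .
\]
The left side is finite because $\chi=0$ where $|u|_X\ge n+1$. Since $\gamma<\gamma_1$, Young's inequality bounds it, and hence $I(T)$, by a constant.
\end{proof}

\step{III}{The sequence $(u_n)$ is tight in $\cU=L^m(0,T;X)$. Moreover, in probability,
\begin{equation}\label{err}
\|f_n-F(\cdot,u_n)\|_{L^1(0,T;Y)}+\|\xi_n-G(\cdot,u_n)\|_{L^p(0,T;H)}\to0 .
\end{equation}}

\begin{proof}
By Step (II) and Lemma \ref{tight}, $(v_n)$ is bounded in probability in $\cU$ and tight in $L^p(0,T;X)$. By Lemma \ref{path}, $(w_n)$ is bounded in probability in $\cU$, and therefore so is $(f_n)$ in $L^1(0,T;Y)$. By Lemma \ref{comp}, $(w_n)$ is tight in $\cU$.

Thus $(u_n)$ is tight in $L^p(0,T;X)$ and bounded in probability in $\cU$. By interpolation it is tight in $L^{p\gamma_1}(0,T;X)$. So $G(\cdot,u_n)$ is tight in $L^p(0,T;H)$ by \eqref{nem}. On $\{\tau_n>T\}$ we have
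\[
\int_0^T\|(1-\chi)G(t,u_n)\|^p\,dt\le Cn^{p\gamma_1-m}\|u_n\|_\cU^m .
\]
This proves the second half of \eqref{err}, and shows that $(\xi_n)$ is tight. The second part of Lemma \ref{tight} now gives the tightness of $(v_n)$, and hence of $(u_n)$, in $\cU$. Finally, $\int_{\{|U|_X>n\}}(1+|U|_X^m)dt\to0$ uniformly for $U$ in a compact subset of $\cU$. This proves the first half of \eqref{err}.
\end{proof}

\step{IV}{A stable limit of $(u_n)$ is a martingale solution satisfying \eqref{mom}.}

\begin{proof}
We use the Appendix and its notation. For $\ell\in\cU^*$ and $U\in\cU$ put
\[
R(U)=\ell\big(U-S(\cdot)u_0-S*F(\cdot,U)\big),\qquad\Psi(U)(s,z)=\ell\big(J_sG(s,U(s);z)\big).
\]
Both maps are continuous, and $\Psi$ is nonanticipating. By Lemma \ref{conv}, $\int\Psi(U)\,d\tilde\eta=\ell(\mathfrak G(G(\cdot,U)))$ for adapted $U$. So \eqref{err} shows that $R(u_n)-\int\Psi(u_n)\,d\tilde\eta\to0$ in probability. By Lemma \ref{stable}, $R(u)=\int\Psi(u)\,d\tilde\eta$ a.s.

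Countably many $\ell$ separate the points of $\cU$, so \eqref{mild} holds in $\cU$. Its right side is adapted and c\`adl\`ag in $B$, and we take it as the version of $u$. By \eqref{err}, the norms of $\xi_n$ in $L^p(0,T;H)$ converge in law to that of $G(\cdot,u)$. Step (II) and Fatou's lemma show that the latter has a finite $p$-th moment. Now \eqref{mom} follows from \eqref{max}, \eqref{split} and \eqref{apr}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s:ex}

In all three examples the jumps are symmetric, so the compensator does not contribute.

\subsection*{Part (a)}
For $u=(x,a)\in E_0\oplus_\infty\R$ put $F(u)=(0,(|x|-2|a|)_+^q)$. Let $\zeta,y\in E$ and $\zeta^*\in\partial|\zeta|$. If the real component of $\zeta^*$ is not zero, then the real component of $\zeta$ has modulus $|\zeta|$. In that case $u=\zeta+y$ satisfies $|x|-2|a|\le3|y|-|\zeta|$. Hence
\begin{equation}\label{mem}
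\langle F(\zeta+y),\zeta^*\rangle\le(3|y|)^q\,1_{\{|\zeta|\le3|y|\}},
\end{equation}
and \eqref{diss0} holds with $k=0$.

Suppose that $u=(x,a)$ is a mild solution. The convergence of the drift integral at time $T$ means that $\int_0^T(|x|-2|a|)_+^qdt<\infty$. Then $a$ is bounded, and so $x\in L^q(0,T;E_0)$. But just after the first jump time $\tau$ we have $x(t)=\pm e^{-(t-\tau)A_0}b$, which is not $q$-integrable. This is a contradiction on $\{\tau<T\}$.

For the last assertion take $A_0e_j=2^je_j$ and $b_j=(2^j/j)^{1/q}$. Then $A_0^{-1/q}b\in\ell^{q+1}$, while the integral of $|e^{-tA_0}b|^q$ over $(2^{-j-1},2^{-j})$ is at least $e^{-q}/(2j)$. The same example works with $p$ in place of $q$.

\subsection*{The setting for parts (b) and (c)}
Put $\pi_0=\frac23e^{-2}$, and fix an integer $N$ with $(1-(1-\pi_0/2)^N)^2\ge1/2$. Let $\lambda_j=(3N)^j$ and $\beta_j=\lambda_j^{1/(q-1)}$. For a large integer $J$, on sequences indexed by $j\ge J-1$, take
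\[
E_0=\ell^{m+1},\qquad X_0=c_0,\qquad A_0e_j=\lambda_je_j,\qquad F_0(x)=(-|x_j|^{q-1}x_j)_j .
\]
We have $\sup_j|x_j|^m/(m\lambda_j)\le|x|_B^m\le\sum_j|x_j|^m/(m\lambda_j)$. Hence $c_0\subset B$ and $|\beta_je_j|_B=m^{-1/m}\beta_j^{\gamma_0}$. Let $Z=\{j\ge J\}\times\{\pm1\}$ and
\[
G(u;j,\sigma)=\sigma\,\psi_j(u)\,\beta_je_j ,
\]
where the functions $\psi_j$ will be built from a continuous $\psi:\R_+\to[0,1]$ which equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$.

A \emph{$j$-atom} is an atom of $\eta$ with mark $(j,\pm1)$. A \emph{$j$-cell} is an interval $(l/\lambda_j,(l+1)/\lambda_j]$ with $l$ an integer. Each third of a $j$-cell is a union of $N$ cells of level $j+1$. A $j$-cell is \emph{good} if it contains exactly one $j$-atom and this atom lies in its middle third. Put $c=1/15$. Every solution has the following property.

\smallskip
$(*)$ \emph{If $\psi_j(u)=1$ throughout a good $j$-cell, then $|x_j|\ge c\beta_j$ on one of its outer thirds.}
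\smallskip

Indeed, between $j$-atoms we have $x_j'=-\lambda_jx_j-|x_j|^{q-1}x_j$, and at the atom $x_j$ jumps by $\pm\beta_j$. So $|x_j|\ge\beta_j/2$ just before or just after the atom. In the first case the same bound holds on the first third, since $|x_j|$ decreases. In the second case $|x_j|\ge e^{-2}\beta_j/2$ on the last third, since the relative rate of decay is at most $2\lambda_j$ while $|x_j|\le\beta_j$.

\subsection*{Part (b)}
Take $E=E_0\oplus_\infty\R$, $X=Y=c_0\oplus_\infty\R$, $A=A_0\oplus1$ and
\[
F(x,a)=\big(F_0(x),(|x|-2|a|)_+^q\big).
\]
If $\zeta^*$ is a signed coordinate functional norming $\zeta$, then \eqref{mem} still holds. So \eqref{diss} holds with $k=0$. Put $c'=\frac13e^{-T}(c/4)^q$ and
\[
\nu(\{(j,\sigma)\})=j^4,\qquad\psi_j(x,a)=\psi\big(|a|/(c'\beta_{j-1})\big),\qquad u_0=(0,\beta_{J-1}).
\]
Locally only finitely many $\psi_j$ are nonzero, so $G$ is continuous. Moreover,
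\[
\|G(u)\|^p\le C\sum_{\beta_{j-1}\le2|u|/c'}j^4\beta_j^{p\gamma_0}\le C_\gamma(1+|u|^{p\gamma})\quad\text{for every }\gamma>\gamma_0 .
\]

Choose consecutive intervals $W_J,W_{J+1},\dots$ in $[0,T]$, with $W_j$ of length $T/(2j^2)$. For large $j$, the interval $W_j$ contains at least $\lambda_jT/(4j^2)$ cells of level $j$. They are good independently, each with probability at least $j^4/(3\lambda_j)$. So $W_j$ contains no good cell with probability at most $e^{-Tj^2/12}$. For large $J$, with positive probability every $W_j$ contains a good $j$-cell.

Consider a solution on this event. The function $e^ta(t)$ is positive and nondecreasing, so $\psi_J=1$ on $[0,T]$. Suppose that $\psi_j=1$ on $W_j$. By $(*)$, $|x|\ge c\beta_j$ on a subinterval of length $1/(3\lambda_j)$. Either $a\ge c\beta_j/4$ somewhere on it, or $(|x|-2a)_+^q\ge(c\beta_j/2)^q$ throughout. In both cases $a\ge c'\beta_j$ at all later times, so $\psi_{j+1}=1$ on $W_{j+1}$. By induction $a(T)=\infty$, which is impossible.

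\subsection*{Part (c)}
Take $E=E_0$, $X=Y=c_0$, $A=A_0$ and $F=F_0$. Evaluating at a coordinate where the norm is attained gives \eqref{diss0} with $k>0$, hence \eqref{diss} by Remark \ref{rF}. Put
\[
\nu(\{(j,\sigma)\})=\lambda_j,\qquad\psi_j(x)=\psi\big(|x_{j-1}|/(c\beta_{j-1})\big),\qquad u_0=\beta_{J-1}e_{J-1},
\]
where $1/\lambda_J\le T$. Again $G$ is continuous, and by \eqref{exps},
\[
\|G(u)\|^p\le C\sum_{\beta_{j-1}\le2|u|/c}\beta_j^{q-1+p\gamma_0}\le C|u|^{p\gamma_1}.
\]

We use a fractal percolation argument. Call good cells \emph{$0$-good}. Call a cell \emph{$(n+1)$-good} if it is good and each of its outer thirds contains an $n$-good cell of the next level. A cell is good with probability $\pi_0$. By independence, the probabilities $\pi_n$ of being $n$-good satisfy
\[
\pi_{n+1}=\pi_0\big(1-(1-\pi_n)^N\big)^2 .
\]
The choice of $N$ gives $\pi_n\ge\pi_0/2$ for all $n$. The events decrease in $n$. So with probability at least $\pi_0/2$ the cell $(0,1/\lambda_J]$ is $n$-good for every $n$.

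The coordinate $x_{J-1}$ does not jump, and $|x_{J-1}|\ge e^{-2}\beta_{J-1}$ on this cell. Thus $\psi_J=1$ there. Applying $(*)$ repeatedly, we find for every $n$ an interval on which $|x_{J+n}|\ge c\beta_{J+n}$. Therefore $\sup_{t\le T}|u(t)|_B=\infty$, and $u$ cannot be c\`adl\`ag in $B$. \qed

\section{Proof of Theorem \ref{exact}}\label{s:wn}

For a finite measure $\mu$ on $[0,T]\times\cO$ put $\Gamma*\mu(t,x)=\int\Gamma_{t-s}(x,y)\mu(ds,dy)$. We use three facts.
\begin{enumerate}
\item[(K1)] $\Gamma$ is dominated by the Gaussian kernel. The latter exceeds $r$ on a subset of $(0,T)\times\R^d$ of measure at most $C\min(r^{-1},r^{-\kappa})$. Since weak $L^\kappa$ is normable, it follows that $\Leb\{|\Gamma*\mu|>r\}\le C(\|\mu\|/r)^\kappa$.
\item[(K2)] The map $\mu\mapsto\Gamma*\mu$ is compact into $L^1(Q)$. This is proved as Lemma \ref{comp}, because the heat semigroup is compact on $L^1(\cO)$.
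\item[(K3)] For $x\in\cO$ and small $r$ we have $\Gamma_t(x,y)=\Gamma_t(y,x)\ge cr^{-d}$ if $r^2\le t\le2r^2$ and $|x-y|\le r$. Indeed, by the maximum principle, $\Gamma_t(x,\cdot)$ differs from the Gaussian kernel by $o(1)$ uniformly as $t\to0$.
\end{enumerate}

\begin{lemma}\label{small}
Assume \textup{(L)}. For predictable $\sigma(s,y,z)$ with $|\sigma|\le1$ put
\[
v(t,x)=\int_{\{|z|\le1\}}\Gamma_{t-s}(x,y)\,\sigma\,z\,d\tilde\eta .
\]
Then $\E|v(t,x)|\le C$ and $\PP(|v(t,x)|>r)\le Cr^{-\kappa}$ for $r\ge1$, uniformly in $\sigma,t,x$. As $\sigma$ varies, the laws of $v$ are tight in $L^1(Q)$.
\end{lemma}

\begin{proof}
Let $k_0(s,y,z)$ be $|z|$ times the Gaussian kernel at $(t-s,x-y)$. Integrals of $k_0$ are taken over $0<t-s<T$, $y\in\R^d$, $|z|\le1$. By (K1) and (L), the set $\{k_0>r\}$ has measure at most $Cr^{-\kappa}$, and
\[
\int\min(k_0^2,k_0)\le C\int_{|z|\le1}\Big(z^2+z^2\int_1^{1/|z|}a^{1-\kappa}da+|z|^\kappa\Big)\nu(dz)<\infty .
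\]
For $r\ge1$ write $v=v'+v''$ according to whether $k_0\le r$ or $k_0>r$. Then $\E|v''|\le2\int_{k_0>r}k_0\le Cr^{1-\kappa}$. Kunita's inequality \cite[Theorem 4.4.23]{App} and $\kappa\le3$ give
\[
\E|v'|^4\le C\Big(\int_{k_0\le r}k_0^2\Big)^2+C\int_{k_0\le r}k_0^4\le Cr^{4-\kappa}.
\]
This proves the tail bound.

The same splitting at $r=1$, with the It\^o isometry, shows that $\E|v|\le I^{1/2}+2I$. Here $I$ is the integral of $\min(k_0^2,k_0)$ over any deterministic set outside which the integrand of $v$ vanishes. Consequently, removing the jumps with $|z|\le1/n$ changes $v$ by $o(1)$ in $L^1(\Omega\times Q)$. This provides a measurable version of $v$ and justifies the use of Fubini's theorem. By \eqref{Ph}, the integrand of $(I-P_h)v$ is supported in $\{t-s<h\}$. So $\E\|(I-P_h)v\|_{L^1(Q)}\to0$ uniformly in $\sigma$. Since $P_h$ is compact on $L^1(Q)$, tightness follows.
\end{proof}

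\begin{proof}[Proof of part (i)]
Let $T_R$ be the projection of $\R$ onto $[-R,R]$. Choose Lipschitz functions $f_n,g_n$ within uniform distance $1/n$ of $f\circ T_n$ and $g\circ T_n$. Let $L_n$ be the noise restricted to $1/n<|z|\le n$. It has integrable total variation. So \eqref{she} with $f_n,g_n,L_n$ has a solution $u_n$, by the contraction principle for the norm $\E\int_Qe^{-\lambda t}|u|$ with large $\lambda$. Write
\[
u_n=v_n+\Gamma*\mu_n+w_n,\qquad w_n=\Gamma*f_n(u_n),
\]
where $v_n$ contains the jumps with $|z|\le1$, and $\mu_n$ consists of $u_0$ and the remaining jumps. Then $\sup_n\|\mu_n\|<\infty$ a.s.

\step{I}{Let $\mu_n'$ be random measures bounded in probability, and let $U_n=v_n+\Gamma*\mu_n'$. Then, in probability and uniformly in $n$,
\begin{equation}\label{ui}
\int_Q\big(|U_n|+\phi(|U_n|)\big)1_{\{|U_n|>R\}}\to0\quad\text{as }R\to\infty .
\end{equation}}

By Lemma \ref{small} and (K1), $\E\big[1_{\{\|\mu_n'\|\le N\}}\Leb\{|U_n|>r\}\big]\le C_Nr^{-\kappa}$ for $r\ge1$. So on the event $\{\|\mu_n'\|\le N\}$ the integral in \eqref{ui} has expectation at most $C_N\kappa\int_R^\infty(r+\phi(r))r^{-1-\kappa}dr$. This tends to zero by (D).

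\step{II}{The norms $\|f_n(u_n)\|_{L^1(Q)}$ are bounded in probability.}

For real $a,b$ we have
\[
\sgn(a)f_n(a+b)+|f_n(a+b)|\le C\big(1+|a|+|b|+\phi(|b|)\big).
\]
Indeed, if $a(a+b)>0$ this follows from the sign condition on $f$, and otherwise $|a+b|\le|b|$. Put $U_n=u_n-w_n$. Regularizing as in Lemma \ref{path}, with $Y=L^1(\cO)$ and $x^*=\sgn x$, we obtain
\[
|w_n(t)|_{L^1}+\int_0^t|f_n(u_n)|_{L^1}\,ds\le C\int_0^t\!\!\int_\cO\big(1+|w_n|+|U_n|+\phi(|U_n|)\big).
\]
The assertion follows from Gronwall's lemma and Step (I).

\step{III}{A stable limit of $(u_n)$ solves \eqref{she}.}

By Step (II), (K2) and Lemma \ref{small}, $(u_n)$ is tight in $\cU=L^1(Q)$. By Step (I), it satisfies \eqref{ui}. Let $u$ be a stable limit. The functional $U\mapsto\int_Q\phi(|U|)$ is lower semicontinuous, so $f(u)\in L^1(Q)$ a.s. For $\varphi\in C_c(Q)$, the function $\psi(s,y)=\int_Q\Gamma_{t-s}(x,y)\varphi(t,x)\,dt\,dx$ is bounded, and
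\[
\int_Qu_n\varphi-\int_\cO\psi(0,\cdot)\,du_0-\int_Qf_n(u_n)\psi-\int_Qg_n(u_n)\psi\,dL_n=0 .
\]

We claim that each term converges, in the sense $\leadsto$ of the Appendix, to the corresponding term for $u,f,g,L$. For the drift, use the continuous functional $U\mapsto\int_Qf(T_RU)\psi$ and \eqref{ui}. In the noise term, replacing $g_n$ and $L_n$ by $g$ and $L$ produces an error which tends to zero in probability. Outside an event of small probability there are no jumps larger than $N$, and then
\[
\int_Qg(U)\psi\,dL=\int_{\{|z|\le N\}}g(U)\psi z\,d\tilde\eta+\int_{1<|z|\le N}z\,\nu(dz)\int_Qg(U)\psi .
\]
Lemma \ref{stable}(c) with $p=2$ applies to the first term, and the second is continuous in $U$. This proves the claim.

By Lemma \ref{stable}(b), the limit identity holds a.s. By Fubini's theorem it is \eqref{she} tested against $\varphi$. A countable dense set of functions $\varphi$ gives \eqref{she}.
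\end{proof}

\begin{proof}[Proof of part (ii)]
Let $u$ be a solution. Suppose first that (L) fails. Fix $\eps>0$ and put $D=\{|g(u)|\ge\eps\}\subset Q$. Almost every $(t,x)\in D$ is a density point for parabolic cylinders. At such a point, for small $r$, half of $(t-2r^2,t-r^2)\times B(x,r)$ lies in $D$. By (K3), $\Leb\{(s,y)\in D:\Gamma_{t-s}(x,y)>a\}\ge ca^{-\kappa}$ for $a\ge a_0$. Hence, for small $|z|$,
\[
\int_D\min\big(\Gamma_{t-s}(x,y)^2z^2,1\big)\,ds\,dy\ge cz^2\int_{a_0}^{1/|z|}a^{1-\kappa}\,da\ge c'\ell_d(z).
\]
So the integral in \eqref{qv} is infinite for a.e.\ $(t,x)\in D$. By Fubini's theorem, $\Leb(D)=0$ a.s.

Suppose now that (L) holds and (D) fails. Choose $\eps\in(0,1]$ with $\nu(|z|>\eps)>0$. Write $u=v+\Gamma*\mu$, where $v$ contains the compensated jumps with $|z|\le\eps$. The measure $\mu$ is finite. Its atoms at positive times have masses $a_i=g(u(s_i,y_i))z_i$, where $(s_i,y_i,z_i)$ are the atoms of $\eta$ with $|z_i|>\eps$. Let $\mathcal G$ be the $\sigma$-field generated by these atoms of $\eta$. The small jumps remain a Poisson random measure for the filtration $\cF_t\vee\mathcal G$. So Lemma \ref{small} gives $\E[|v(t,x)|\,|\,\mathcal G]\le C$.

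Fix $i$, and put $r_j=2^{-j}$ and $Q_j=(s_i+r_j^2,s_i+2r_j^2)\times B(y_i,r_j)$. These sets are disjoint, $\mathcal G$-measurable, and contained in $Q$ for large $j$. We claim that a.s.
\begin{equation}\label{rest}
r_j^{-2}\int_{Q_j}\big|u(t,x)-a_i\Gamma_{t-s_i}(x,y_i)\big|\,dt\,dx\to0 .
\end{equation}
The contribution of $v$ has conditional expectation at most $Cr_j^d$, which is summable. The quantity $r_j^{-2}\int_{Q_j}\Gamma_{t-s}(x,y)\,dt\,dx$ is at most $1$, and it tends to zero for $(s,y)\ne(s_i,y_i)$. So dominated convergence with respect to $|\mu|$ takes care of the rest of $\mu$, and \eqref{rest} follows.

If $a_i\ne0$, then (K3), \eqref{rest} and Chebyshev's inequality show that $|u|\ge c'r_j^{-d}$ on half of $Q_j$ for all large $j$, with a random $c'>0$. Since $d\kappa=d+2$ and (D) fails,
\[
\int_Q|f(u)|\ge c\sum_{j\ge j_0}2^{-j(d+2)}\phi(c'2^{jd})=\infty ,
\]
which is impossible. Hence all $a_i$ vanish a.s. The expected number of nonzero $a_i$ equals $\nu(|z|>\eps)\,\E\Leb\{g(u)\ne0\}$, so $g(u)=0$ a.e., a.s.
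\end{proof}

\appendix
\section{Stable Limits of Stochastic Integrals}

Let $\cU=L^l(0,T;X)$, where $X$ is separable and $1\le l<\infty$. Let $(u_n)$ be adapted processes, over one filtered space carrying $\eta$, whose laws on $\cU$ are tight. By \cite{JM}, see also \cite[Chapter 3]{HL}, there are a subsequence and a probability $\bar\PP$ on $\Omega\times\cU$ with first marginal $\PP$ such that
\begin{equation}\label{st}
\E\,\Theta(\cdot,u_n)\to\bar\E\,\Theta\quad\text{for every bounded Carath\'eodory }\Theta:\Omega\times\cU\to\R .
\end{equation}
The second coordinate $u$ is called a \emph{stable limit}. We equip $\Omega\times\cU$ with the usual augmentation of the filtration $\cF_t\otimes\sigma(u1_{(0,t)})$.

Let $\Xi_n$ and $\Xi$ be real random variables on $\Omega$ and $\Omega\times\cU$. We write $\Xi_n\leadsto\Xi$ if for every $\eps>0$ there is a Carath\'eodory function $\Theta$ with
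\[
\limsup_n\E\big(|\Xi_n-\Theta(\cdot,u_n)|\wedge1\big)\le\eps,\qquad\bar\E\big(|\Xi-\Theta|\wedge1\big)\le\eps .
\]
This relation is linear and is preserved under uniform approximation in probability. A map $\Psi$ on $\cU$ is \emph{nonanticipating} if $\Psi(U)1_{(0,t)}$ depends only on $U1_{(0,t)}$.

\begin{lemma}\label{stable}
\begin{enumerate}[(a)]
\item $\eta$ is a Poisson random measure over the extended filtered space.
\item If $\Xi_n\leadsto\Xi$ and $\Xi_n\to0$ in probability, then $\Xi=0$ a.s.
\item If $\Psi:\cU\to L^p((0,T)\times Z)$ is continuous and nonanticipating, then $\int\Psi(u_n)\,d\tilde\eta\leadsto\int\Psi(u)\,d\tilde\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi$ be a bounded function of $\eta|_{Z\times(t,T]}$. Let $\Theta$ be the product of a bounded $\cF_t$-measurable variable and a bounded continuous function of $u1_{(0,t)}$. Then $\E[\Phi\,\Theta(\cdot,u_n)]=\E\Phi\;\E\Theta(\cdot,u_n)$, and by \eqref{st} this identity passes to the limit. Independence extends to the augmented filtration by letting $t'\downarrow t$.

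(b) Applying \eqref{st} to $|\Theta|\wedge1$ gives $\bar\E(|\Xi|\wedge1)\le2\eps$.

(c) Choose a compact set $\mathcal K\subset\cU$ which contains $u$ and each $u_n$ with probability at least $1-\eps$. Take a uniform partition $(I_i)$ of $(0,T]$ and finitely many disjoint sets $Z_j$ of finite positive measure. Let $\Pi\psi$ be equal on $I_i\times Z_j$ to the mean of $\psi$ over $I_{i-1}\times Z_j$, and equal to zero on the first interval and outside $\bigcup_jZ_j$.

The operator $\Pi$ is a contraction on $L^p$. Approximating a finite net of the compact set $\Psi(\mathcal K)$ by step functions, we can arrange that $\|\Pi\psi-\psi\|_{L^p}<\eps$ on $\Psi(\mathcal K)$. The integrand $\Pi\Psi(U)$ is predictable for adapted $U$, and its integral is a finite sum
\[
\Theta(\cdot,U)=\sum_{i,j}c_{ij}(U)\,\tilde\eta(Z_j\times I_i)
\]
with continuous $c_{ij}$. This is a Carath\'eodory function. By \eqref{leng}, on either probability space it differs from the integral of $\Psi(U)$ by more than $\sqrt\eps$ with probability at most $C\eps^{p/2}+\eps$.
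\end{proof}

\end{document}
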